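# Reciprocity laws for the higher Contou-Carrère symbol over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Parshin reciprocity laws for the $n$-dimensional Contou-Carrère symbol in flat families over any commutative ring. The families may be singular, non-constant and of mixed characteristic. The main tool is the universal property of the symbol, which was known over torsion-free rings and which we prove over all rings. We also prove that the double loop group of $\mathbb G_m$ is ind-flat over $\mathbb Z$.

## 1. Introduction

All rings are commutative. Fix $n\ge1$ and put $L(B)=B((t_1))\cdots((t_n))$. The Contou-Carrère symbol is a homomorphism
$$\mathrm{CC}:K^M_{n+1}(L(B))\to B^*,$$
natural in $B$. Here $K_r^M(S)$ is $(S^*)^{\otimes r}$ modulo the tensors having two adjacent entries with sum $1$.

### Previous results

Osipov and Zhu [OZ] defined the symbol for $n=2$. They proved reciprocity along a curve and around a point on $X_0\otimes_kA$, where $X_0$ is a smooth surface over a perfect field $k$ and $A$ is a finite local $k$-algebra [OZ, Theorem 6.1].

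Braunling, Groechenig and Wolfson [BGW] extended this to integral varieties $X_0$ of any dimension and to all $k$-algebras $A$. These are still constant families over a field. Non-constant families were treated in relative dimension one [CC, BBE]; see also [Liu] for arithmetic surfaces. Musicantov and Yom Din [MY] proved an abstract reciprocity law in $K$-theory, and related it to the Contou-Carrère symbol in the case of curves.

Osipov and Zhu also compared three constructions of the symbol [OZ, Theorems 5.9 and 7.2]. Gorchinskiy and Osipov then proved, for every $n$, that natural homomorphisms from $K^M_{n+1}\circ L$ to a group scheme $G$ factor through $\mathrm{CC}$ [GO1, GO4]. They require the base ring to be torsion-free, and $G$ to be flat with any two points in an affine open. Levashev's recent characterization by invariance under automorphisms [Lev] also requires a torsion-free base.

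### New results

Call $X\to\operatorname{Spec}A$ a *family* if it is flat, separated and finitely presented, and its fibres are generically smooth of pure dimension $n$.

First let $A$ be Artinian local with perfect residue field $k$, for example $A=\mathbb Z/p^m$. Write $\dim x$ for the dimension of the closure of $x\in X$. A *chain* is a sequence of distinct points, each in the closure of the next. A *flag* is a chain $\xi=(x_0,\dots,x_n)$ with $\dim x_i=i$.

The Parshin–Beilinson ring of a chain is defined inductively. We put $\mathcal O_{(y)}=\widehat{\mathcal O}_{X,y}$, and $\mathcal O_{(c,y)}$ is the $\mathfrak m_y$-adic completion of $\mathcal O_c\otimes_{\mathcal O_X}\mathcal O_{X,y}$. These rings are Noetherian, and an inclusion of chains $c'\subset c$ gives a map $\mathcal O_{c'}\to\mathcal O_c$.

For a flag $\xi$, Laurent expansion in local parameters gives an isomorphism (§4)
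$$(\iota_v):\mathcal O_\xi\xrightarrow{\ \sim\ }\prod_{v\mid\xi}L(A_v).\tag{1.1}$$
Here $v$ runs over the finitely many branches of $\xi$, and $A_v$ is finite étale over $A$. As in [OZ], put
$$(f_0,\dots,f_n)_\xi=\prod_{v\mid\xi}N_{A_v/A}\,\mathrm{CC}\{\iota_vf_0,\dots,\iota_vf_n\}\in A^*.\tag{1.2}$$
Proposition 5.1 shows that this does not depend on the choices made in (1.1).

**Theorem A.** *Let $X$ be a family over an Artinian local ring $A$ with perfect residue field. Let $\zeta$ be obtained from a flag by omitting $x_i$, where $0\le i<n$. If $i=0$, assume that the closure of $x_1$ is proper. Let $f_0,\dots,f_n\in\mathcal O_\zeta^*$. Then $(f_0,\dots,f_n)_\xi=1$ for all but finitely many flags $\xi\supset\zeta$, and*
$$\prod_{\xi\supset\zeta}(f_0,\dots,f_n)_\xi=1 .$$

For a constant smooth surface, the rings $\mathcal O_\zeta$ are the rings $K_x\otimes_kA$ and $K_C\otimes_kA$ of [OZ]. We thus recover [OZ, Theorem 6.1]; for the law around $x$, first extend $k$ to $k(x)$.

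Over a general base, flags can collide or break up, so we use strata. Let
$$\varnothing=Z_{-1}\subset Z_0\subset\dots\subset Z_{n-1}\subset Z_n=X$$
be finitely presented closed subschemes, where $Z_i$ has fibres of dimension at most $i$. A *relative flag* is a tuple $C=(C_0,\dots,C_n)$ such that $C_i$ is open and closed in $Z_i\setminus Z_{i-1}$, $C_0$ is finite over $A$, and $C_n=X\setminus Z_{n-1}$. The strata need not be flat.

**Theorem B.** *There is a unique way to attach an element $(f_0,\dots,f_n)_C\in A^*$ to every ring $A$, family $X/A$, relative flag $C$ and units $f_0,\dots,f_n$ on $X\setminus Z_{n-1}$, such that:*

*(a) it commutes with arbitrary base change;*

*(b) if $A$ is Artinian local with perfect residue field, it is the product of the symbols (1.2) over the flags with $x_i\in C_i$ for all $i$.*

*These elements satisfy reciprocity. Let $0\le i<n$, and let $C^{(1)},\dots,C^{(r)}$ be relative flags that agree outside position $i$, with $Z_i\setminus Z_{i-1}=\coprod_jC_i^{(j)}$. If $i=0$, assume that $C_1$ lies in a finitely presented closed subscheme of $Z_1$ that is proper over $A$. Then*
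$$\prod_j(f_0,\dots,f_n)_{C^{(j)}}=1 .$$

As in [MY, BGW], the final step of both proofs is that consecutive maps in a localization sequence compose to zero. The main work is to identify the resulting $K$-theoretic terms with Contou-Carrère symbols at singular flags, without a ground field. This rests on the next theorem, applied over rings with torsion.

**Theorem C.** *Let $R$ be any ring and $G$ any separated group scheme over $R$. Let $\Phi:K^M_{n+1}(L(B))\to G(B)$ be a homomorphism natural in the $R$-algebra $B$. Then $\Phi=\chi\circ\mathrm{CC}$ for a unique homomorphism $\chi:\mathbb G_{m,R}\to G$, namely $\chi(c)=\Phi\{c,t_1,\dots,t_n\}$.*

Finally, the arguments of [OZ, GO1, GO4] had to work around the lack of a flat presentation of iterated loop groups. The introduction of [GO1] records that ind-flatness is unknown already for $n=2$. We settle that case.

**Theorem D.** *The functor $L^2\mathbb G_m:B\mapsto B((u))((t))^*$ is a filtered colimit of flat affine $\mathbb Z$-schemes along closed immersions.*

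We do not decide ind-flatness for $n\ge3$. Also, Theorem B concerns regular functions on $X\setminus Z_{n-1}$. Entries from completed rings, which [BGW] allow for constant families, are treated here only in Theorem A.

### Facts used about Laurent series

Order $\mathbb Z^n$ lexicographically, with the last coordinate dominant.

**(L1)** [GO1, §4] After decomposing $B$ into a finite product, every unit of $L(B)$ has the form
$$f=c\,t^l(1+x_+)(1+x_-).$$
Here $c\in B^*$, $x_+$ has only positive exponents, and $x_-$ is nilpotent with only negative exponents. All such products are units. Put $\nu(f)=l$.

**(L2)** [GO1, §§7–8] The localization sequence gives natural maps $K_{m+1}(B((t)))\to K_m(B)$. Composing $n$ of them with the determinant gives $\operatorname{Res}:K_{n+1}(L(B))\to B^*$, and $\mathrm{CC}$ is $\operatorname{Res}$ evaluated on symbols. With the appropriate sign convention,
$$\mathrm{CC}\{c,f_1,\dots,f_n\}=c^{\det(\nu(f_1),\dots,\nu(f_n))}\qquad(c\in B^*).$$

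**(L3)** [GO2, §§3–4] Call $\varphi_1,\dots,\varphi_n\in L(A)^*$ *admissible* if the matrix with columns $\nu(\varphi_i)$ is upper triangular with positive diagonal. In that case the substitution $t_i\mapsto\varphi_i$ defines a continuous $B$-algebra endomorphism of $L(B)$, natural in the $A$-algebra $B$.

## 2. Proof of Theorem C

Since $G$ is separated, the locus where a point $g\in G(B)$ equals $1$ is cut out by an ideal of $B$. So the equality $g=1$ can be tested on any jointly injective family of maps $B\to B_\lambda$. We use this repeatedly.

Call $x$ *small* if it is a Laurent polynomial with nilpotent coefficients. In that case call $1+x$ a *small unit*. The following lemma is a version of the density arguments in [OZ, §3.2] and [GO1].

**Lemma 2.1.** *Let $\psi:L(B)^*\to G(B)$ be a homomorphism natural in the $R$-algebra $B$. If $\psi$ kills all small units, it kills all units with $\nu=0$.*

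*Proof.* We treat the factors in (L1) separately. For constants, use the injection
$$R[c^{\pm1}]\to\prod_NR[c]/(c-1)^N.$$

For $x=x_\pm$, let $S$ be its support and put $\mathbf x=\sum_{l\in S}a_lt^l$, with indeterminates $a_l$. If $x=x_+$, let $B_0=R[a_l]$. If $x=x_-$ and $x^m=0$, let $B_0$ be $R[a_l]$ modulo the coefficients of $\mathbf x^m$. By naturality it suffices to prove $\psi(1+\mathbf x)=1$ over $B_0$.

Grade $B_0$ by $\deg a_l=(1,l)$. Each degree contains finitely many monomials, because the summation maps $S^r\to\mathbb Z^n$ have finite fibres. For a finite set $T\subset S$, consider the homogeneous ideal
$$J_{T,N}=(a_l:l\notin T)+(a_l:l\in S)^N.$$
It vanishes in any prescribed finite set of degrees once $T$ and $N$ are large. Hence the maps $B_0\to B_0/J_{T,N}$ are jointly injective. Over each of these quotients, $\mathbf x$ is small. ∎

Replace $\Phi$ by $\alpha\mapsto\Phi(\alpha-\{\mathrm{CC}(\alpha),t_1,\dots,t_n\})$. The image of $\Phi$ is abelian, and we write it additively. By (L2) we now have
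$$\Phi\{c,t_1,\dots,t_n\}=0\qquad(c\in B^*),\tag{2.1}$$
and we must prove $\Phi=0$. Write $[f,g]=\Phi\{f,g,h_2,\dots,h_n\}$, where the $h_i$ are arbitrary fixed units.

**Step 1. $\Phi$ is antisymmetric, and $[f,f]=[f,-1]$.**

This is a standard argument. It suffices to show that $\{f,-f\}$ vanishes in $K_2^M$ after an injective extension of $B$. If $g$ and $1-g$ are units, then $\{g,-g\}=0$, because $-g=(1-g)/(1-g^{-1})$.

Write $f$ as in (L1). Adjoin a variable $y$ and invert the non-zero-divisor $y(1-y^2)(1-cy)(1-cy^2)$. For $z=y$ and $z=y^2$, the elements $z$, $1-z$ and $1-zf$ are then units. For the last one, work modulo nilpotents and apply (L1) in the three cases $l>0$, $l=0$, $l<0$.

Expanding $\{zf,-zf\}=0$ gives $\{f,-f\}=-\{z,f\}-\{f,z\}$. Comparing $z=y$ with $z=y^2$ gives $\{f,-f\}=0$.

**Step 2. Constant entries.** We claim that
$$[f,c]=0\qquad(\nu(f)=0,\ c\in B^*).\tag{2.2}$$
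By Lemma 2.1 over the base $B$, we may take $f$ to be a small unit. Then $c\mapsto[f,c]$ is a homomorphism $h:\mathbb G_{m,B}\to G_B$ that is trivial modulo a nilpotent ideal $I$. By induction we may assume $I^2=0$.

Let $\omega$ be the conormal module of the unit section of $G$. For any $B$-algebra $B'$, the kernel of $G(B')\to G(B'/IB')$ is $\operatorname{Hom}_R(\omega,IB')$. Evaluating $h$ at an element of $\omega$ therefore gives a Laurent polynomial $p\in I[T^{\pm1}]$ with $p(TT')=p(T)+p(T')$. This forces $p=0$, so $h$ is trivial.

**Step 3. Proportional entries.** We claim that
$$[1-cx,\,1-x]=0\qquad(x\text{ small},\ c\in B).\tag{2.3}$$
We may take $c$ to be an indeterminate and invert $c(1-c)$. Then
$$\frac{1-cx}{1-c}+\frac{-c(1-x)}{1-c}=1 .$$
Apply the Steinberg relation and discard the constant factors by (2.2).

**Step 4. The key identity.** Let $x$ be small, let $b\in B$ be nilpotent, and let $s=t^l$ with $l\ne0$. We claim that
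$$\big[(1-x)(1-bxs),\ 1+(1-x)bs\big]=[1-bxs,\ s].\tag{2.4}$$

For a unit $y$ put $D(y)=[1-xy,y]$. We first check the Dennis–Stein relation
$$D(w)=D(y)+D(z)\quad\text{if }y,\ z\text{ and }w=y+z-xyz\text{ are units.}$$
Put $Y=1-xy$ and $Z=1-xz$. Since $yZ+z=w=y+zY$, we have
$$[yZ/w,\ z/w]=0=[y/w,\ zY/w].$$
Subtracting gives $[Z,z/w]+[Y,y/w]=0$. This is the relation, because $YZ=1-xw$.

Now take the units
$$y=1+(1-x)s,\qquad z=\frac{(b-1)s}{1-xs}.$$
The relation for the pair $(1,s)$ gives $D(y)=D(s)=[1-xs,s]$. Direct calculation gives
$$w=1+(1-x)bs,\qquad 1-xw=(1-x)(1-bxs),\qquad 1-xz=\frac{1-bxs}{1-xs}.$$
By (2.2) and (2.3), $D(z)=[1-bxs,s]-[1-xs,s]$. Hence $D(w)=[1-bxs,s]$, which is (2.4).

**Step 5. $\Phi\{f,t_1,\dots,t_n\}=0$ for every small unit $f$.**

Take $x=a$ to be a nilpotent constant in (2.4). The left side vanishes by (2.2) and (2.3), so $[1-abs,s]=0$. The map
$$B[e]/(e^N)\to B[a,b]/(a^N,b^N),\qquad e\mapsto ab,$$
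is injective. It follows that
$$[1-es,\ s]=0\quad\text{for every nilpotent constant }e.\tag{2.5}$$

For a nilpotent ideal $I$ and $j\ge1$, put $U^j=1+I^j[t_1^{\pm1},\dots,t_n^{\pm1}]$. By descending induction on $j$, every element of $U^j$ is a finite product of elements $1+bt^l$ with $b\in I^j$. So we may assume $f=1+bt^l$. The case $l=0$ is (2.1).

Otherwise write $l=ml_1$, with $m\ge1$ and $l_1$ primitive. Over a finite free extension of $B$ we have $T^m+b=\prod_j(T-e_j)$. Each $e_j$ is nilpotent, and $f=\prod_j(1-e_jt^{l_1})$. So we may assume $f=1-et^{l_1}$.

Complete $l_1$ to a basis $l_1,\dots,l_n$ of $\mathbb Z^n$. By Step 1 and (2.2), the expression $\Phi\{f,t^{m_1},\dots,t^{m_n}\}$ is multilinear and alternating in $m_1,\dots,m_n\in\mathbb Z^n$. Therefore, by (2.5),
$$\Phi\{f,t_1,\dots,t_n\}=\pm\Phi\{f,t^{l_1},\dots,t^{l_n}\}=0 .$$

**Step 6. If $f$ and $g$ are small units, then $[f,g]$ is a finite sum of terms $[f',t^l]$ with $f'$ a small unit.**

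Choose a nilpotent ideal $I$ with $f,g\in U^1$. We prove the assertion for $f\in U^i$ and $g\in U^j$ by descending induction on $i+j$. It is trivial when $i+j$ is large.

We may assume $f=1-x$ and $g=1+bs$, with $b\in I^j$ and $s=t^l$. If $l=0$, use (2.2). Otherwise put $f'=1-bxs$ and write $1+(1-x)bs=gg'$. Both $f'$ and $g'$ lie in $U^{i+j}$. Identity (2.4) says that
$$[f,g]=[f',s]-[f,g']-[f',gg'].$$
The induction hypothesis applies to the last two terms.

**Conclusion.** Apply Lemma 2.1 in one variable at a time, taking as base the ring over which the other entries are defined. This reduces us to symbols whose entries are small units or variables $t_i$.

If a small unit occurs, Step 6 reduces us to the case where exactly one occurs. If the other entries are distinct, the symbol is killed by Step 5. If two of them coincide, it is killed by Step 1 and (2.2).

If no small unit occurs, some $t_i$ is repeated, and Step 1 turns the value into $\pm\Phi\{-1,t_{i_1},\dots,t_{i_n}\}$. This vanishes by (2.1) if the indices are distinct, and by Step 1 and (2.2) otherwise.

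Thus $\Phi=0$. Uniqueness of $\chi$ follows from $\mathrm{CC}\{c,t_1,\dots,t_n\}=c$. ∎

## 3. A transfer formula

**Theorem 3.1.** *Let $A$ be Artinian local, and let $A'$ be a finite étale local $A$-algebra. Let $\varphi_1,\dots,\varphi_n\in L(A')^*$ be admissible, with diagonal entries $d_1,\dots,d_n$, and put $d=d_1\cdots d_n$. The substitution $\varphi:L(A)\to L(A')$ makes $L(A')$ free of rank $d\,[A':A]$. The transfer $\varphi_*$ in Quillen $K$-theory satisfies*
$$\operatorname{Res}(\varphi_*\alpha)=N_{A'/A}\,\mathrm{CC}(\alpha)\qquad\text{for }\alpha\in K^M_{n+1}(L(A')).$$

The case $A'=A$, $d=1$ is the invariance under changes of parameters proved in [GO3].

*Proof.* Factor $\varphi$ through the inclusion $L(A)\subset L(A')=L(A)\otimes_AA'$. For this inclusion the formula holds on all of $K_{n+1}$, since boundary maps commute with restriction of scalars along $A\to A'$, and the transfer on $K_1(A')=A'^*$ is the norm. So we may assume $A'=A$. Let $\mathfrak m$ be its maximal ideal and $k$ its residue field.

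For an $A$-module $M$ put $L(M)=M((t_1))\cdots((t_n))$. This is an exact functor of $M$. Applying (L3) to the square-zero extension $A\oplus M$ gives a natural map
$$\theta_M:L(M)^d\to L(M),\qquad(x_j)\mapsto\sum_{0\le j_i<d_i}\varphi(x_j)\,t^j .$$
We show that $\theta_M$ is bijective. Using the finite filtration $\mathfrak m^iM$, we may assume that $M$ is a $k$-vector space and $\varphi_i\in L(k)$.

Now use induction on $n$, the case $n=0$ being trivial. Filter the target by powers of $t_n$. Filter the source by giving $t_n^r$ in the $j$-th summand degree $d_nr+j_n$. On each graded piece, $\theta_M$ is the analogous map for $\varphi_1,\dots,\varphi_{n-1}\bmod t_n$, multiplied by a power of the leading $t_n$-coefficient of $\varphi_n$. This is bijective by induction. Both filtrations are exhaustive, separated and complete, so $\theta_M$ is bijective.

Thus, for every $A$-algebra $B$, the map $\varphi_B:L(B)\to L(B)$ is finite free with the same basis $t^j$. Its transfer therefore commutes with change of $B$. Theorem C, applied over the base $A$, gives
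$$\operatorname{Res}\circ(\varphi_B)_*=\mathrm{CC}^r\quad\text{on }K^M_{n+1}(L(B))$$
for some $r\in\operatorname{End}(\mathbb G_{m,A})=\mathbb Z$.

Evaluate both sides at $\{c,\varphi_1,\dots,\varphi_n\}$ over $B=A[c^{\pm1}]$. The left side is $c^d$ by the projection formula. The right side is $c^{rd}$ by (L2). Hence $r=1$. ∎

## 4. The ring of a flag

Let $(A,\mathfrak m)$ be Artinian local with perfect residue field $k$. Let $X$ be a family over $A$, and let $\xi=(x_0,\dots,x_n)$ be a flag. Put $F=\mathcal O_{X,x_n}$. It is flat over $A$, and $F_0=F/\mathfrak mF$ is a field.

A *branch* $v\mid\xi$ is a valuation of $F_0/k$, taken up to equivalence, with value group the lexicographic $\mathbb Z^n$, whose coarsening of rank $n-i$ has centre $x_i$ for every $i$.

### A projection

Shrink $X$ to an affine neighbourhood of $x_0$. Apply Noether normalization for a chain of ideals [E, Theorem 13.3] to the special fibre, and lift the coordinates. This gives a finite map
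$$\pi:X\to P=\operatorname{Spec}A[t_1,\dots,t_n]$$
sending $x_i$ to the generic point $p_i$ of $\{t_{i+1}=\dots=t_n=0\}$. It has finite Tor-dimension, since its graph is a regular immersion and $X\times_AP\to P$ is flat. Put
$$Q_i=\mathcal O_{(x_0,\dots,x_i)},\qquad S_i=\mathcal O_{(p_0,\dots,p_i)}=A((t_1))\cdots((t_i))[[t_{i+1},\dots,t_n]].$$

The ring $Q_0$ is the factor of $\mathcal O(X)\otimes_{A[t]}S_0$ at $x_0$. Completing a finite algebra at $p_i$ splits it according to the points of $\pi^{-1}(p_i)$. By induction, $Q_i$ is finite over $S_i$, and
$$Q_i\text{ is the product of those local factors of }Q_{i-1}\otimes_{S_{i-1}}S_i\text{ whose closed point lies over }x_i.\tag{4.1}$$
Thus $Q_i$ is a direct factor of $\mathcal O(X)\otimes_{A[t]}S_i$, and has finite Tor-dimension over $S_i$. In particular, $\mathcal O_\xi=Q_n$ is a direct factor of $F\otimes_{A(t)}L(A)$, where $A(t)=A[t]_{\mathfrak mA[t]}$.

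### Expansions

We use standard valuation theory [EP]. The valuation $\nu$ on $L(k)$ is henselian. Its restriction to $k(t_1,\dots,t_n)$, the *monomial valuation*, is defectless, being a composite of divisorial valuations. So $\sum_ve_vf_v$ equals the degree in every finite extension of $k(t)$.

Let $V$ be the finite set of extensions of the monomial valuation to $F_0$. Every branch of $\xi$ lies in $V$. Indeed, its restriction to $k(t)$ has centres $p_i$, and this determines the restriction, because each $p_{i-1}$ is a regular point of codimension one in the closure of $p_i$.

Let $v\in V$. Its residue field $k_v$ is finite over $k$; let $A_v$ be the corresponding finite étale local $A$-algebra. Identify the value group with the lexicographic $\mathbb Z^n$. Choose $u_1,\dots,u_n\in F^*$ whose values are the standard basis.

The finite extension $F_0/k(u)$ has ramification index one at $v$, separable residue extension and no defect. Hence the henselization of $F_0$ is $k(u)^h\otimes_kk_v$. So $F_0/k(u)$ is separable, and $F_0$ embeds as a valued field in $k_v((u_1))\cdots((u_n))$. By flatness, $F$ is finite étale over $A(u)$. The embedding therefore lifts uniquely to an $A(u)$-algebra map
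$$\iota_v:F\to A_v((u_1))\cdots((u_n))=L(A_v).$$

The elements $\iota_v(t_i)$ are admissible, and their matrix has determinant $e_v$, the ramification index over $k(t)$. Let $\varphi_v:L(A)\to L(A_v)$ be the resulting substitution. It agrees with $\iota_v$ on $A(t)$.

**Lemma 4.1.** *The maps $\iota_v\otimes\varphi_v$ give an isomorphism*
$$F\otimes_{A(t)}L(A)\xrightarrow{\ \sim\ }\prod_{v\in V}L(A_v).$$
*The factor $\mathcal O_\xi$ corresponds to the branches $v\mid\xi$.*

*Proof.* The left side is free of rank $[F_0:k(t)]$ over $L(A)$. By Theorem 3.1, the right side is free of rank $\sum_ve_vf_v$, which is the same number. So it suffices to prove surjectivity modulo $\mathfrak m$.

The image in $L(k_v)$ is a field with ramification index $e_v$ and residue degree $f_v$ over $L(k)$. By comparison of degrees it is all of $L(k_v)$. Different $v$ give different kernels, because the valuation of $L(k)$ extends uniquely to each finite extension. The Chinese remainder theorem now gives surjectivity.

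For the second assertion, consider the valuation ring of rank $n-i$ in $L(k_v)$ obtained by coarsening. It dominates $S_i/\mathfrak mS_i$. So it contains the image of the finite $S_i$-algebra $\mathcal O(X)\otimes_{A[t]}S_i$. Its centre there is the closed point of the local factor through which the map to $L(k_v)$ passes. By (4.1), the factor $v$ belongs to $Q_n$ exactly when this centre lies over $x_i$ for every $i$. That is the condition $v\mid\xi$. ∎

This defines (1.1). For a constant family, with all choices made over $k$, it is the usual description of the higher local fields of a flag [Y, §3], tensored with $A$.

## 5. Proofs of the reciprocity laws

Write $K(Y\text{ on }Z)$ for the $K$-theory of perfect complexes on $Y$ supported on $Z$. Subsets of $X$ also denote their preimages in schemes over $X$. We use the following facts for Noetherian schemes [TT, 2.6.3, §3, 7.1, 7.2, 7.4].

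* **Localization.** Closed sets $Z\subset W\subset Y$ give a fibre sequence $K(Y\text{ on }Z)\to K(Y\text{ on }W)\to K(Y\setminus Z\text{ on }W)$. Its boundary $\partial$ commutes with pullback, with enlargement of supports, and with pushforward along finite maps of finite Tor-dimension.
* **Excision.** A flat map that is an isomorphism over $Z$ induces an equivalence on $K$-theory with supports in $Z$. Disjoint supports give direct sums.
* **Continuity.** $K$-theory with supports turns filtered limits with affine transition maps into colimits.

Suppose that $X$ is flat, separated and of finite type over a Noetherian ring $A$, and that $Z\subset X$ is proper over $A$. Then $R\Gamma$ gives a map $K(X\text{ on }Z)\to K(A)$: properness gives finitely generated cohomology, and flatness gives finite Tor-dimension. By flatness this map commutes with base change.

### The residue at a flag

Keep the assumptions of §4. For a chain $c$ ending in $y$, put
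$$K^c_m=K_m(\operatorname{Spec}\mathcal O_c\text{ on }y).$$
Suppose $c=(c',y)$, where $c'$ ends in a point $y'$ with $\dim y'=\dim y-1$. Excision and localization give
$$\partial:\ K^c_m\cong K_m\big(\operatorname{Spec}\mathcal O_{c'}\setminus y'\text{ on }\overline{\{y\}}\big)\longrightarrow K^{c'}_{m-1}.$$
This map commutes with inserting points into the chain before $y'$. For a flag $\xi$, define
$$\operatorname{Res}_\xi:\ K_{n+1}(\mathcal O_\xi)=K^\xi_{n+1}\xrightarrow{\ \partial^n\ }K_1^{(x_0)}=K_1(X\text{ on }x_0)\xrightarrow{R\Gamma}K_1(A)=A^*,$$
with the sign convention of (L2).

**Proposition 5.1.** *For $f_0,\dots,f_n\in\mathcal O_\xi^*$, we have $\operatorname{Res}_\xi\{f_0,\dots,f_n\}=(f_0,\dots,f_n)_\xi$.*

*Proof.* First consider the flag $(p_0,\dots,p_n)$ in $P$. Put $L_i=A((t_1))\cdots((t_i))$. The ring $S_{i-1}$ is flat over $L_{i-1}[[t_i]]$, and the closed subscheme $t_{i+1}=\dots=t_n=0$ is finite over it. Restriction of scalars therefore gives a map of localization sequences. So the maps $K(S_i\text{ on }p_i)\to K(L_i)$ carry our boundaries to those of (L2). The residue at this flag is thus $\operatorname{Res}$.

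For $\xi$, the finite maps $S_i\to Q_i$ give transfers
$$\tau_i:K^{(x_0,\dots,x_i)}\to K^{(p_0,\dots,p_i)}.$$
We claim that $\partial\tau_i=\tau_{i-1}\partial$. Represent a class on $\operatorname{Spec}Q_{i-1}\setminus x_{i-1}$, with support over $\overline{\{x_i\}}$. Pushing it forward to $\operatorname{Spec}S_{i-1}\setminus p_{i-1}$ commutes with the boundary.

By flat base change, the restriction of this pushforward to $S_i$ is computed on $Q_{i-1}\otimes_{S_{i-1}}S_i$. By (4.1), the support there lies in the factor $Q_i$. So the restriction is $\tau_i$ of the class, which proves the claim.

The map $\tau_0$ is compatible with the maps to $K(A)$. Hence $\operatorname{Res}_\xi=\operatorname{Res}\circ\tau_n$. By Lemma 4.1, $\tau_n$ is the sum of the transfers $(\varphi_v)_*$ over $v\mid\xi$. Theorem 3.1 now gives (1.2). ∎

### Proof of Theorem A

Put $c=(x_0,\dots,x_{i-1})$. Let $Y=\operatorname{Spec}\mathcal O_c$ if $i>0$, and $Y=X$ if $i=0$. Let $W$ be the closure of $x_{i+1}$.

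Apply $n-i-1$ boundary maps to $\{f_0,\dots,f_n\}\in K^\zeta_{n+1}$. This gives a class $\beta\in K_{i+2}^{(c,x_{i+1})}$. These boundaries commute with inserting any point $x_i$ that completes $\zeta$ to a flag.

By excision and continuity, $\beta$ extends to a class in $K_{i+2}(Y\setminus Z\text{ on }W)$ for some closed $Z\subsetneq W$. After enlarging $Z$, its preimage in $Y$ is that of $\bigcup_{x\in\Sigma}\overline{\{x\}}$, where $\Sigma$ is a nonempty finite set of points completing $\zeta$. Let
$$\gamma\in K_{i+1}(Y\text{ on }Z)$$
be the boundary of this extension.

For any $x$ completing $\zeta$, let $\gamma_x\in K_{i+1}^{(c,x)}$ be the pullback of $\gamma$. By naturality, $\gamma_x$ is the boundary of the image of $\beta$ in $K_{i+2}^{(c,x,x_{i+1})}$. By Proposition 5.1, the symbol at the corresponding flag is $R\Gamma(\partial^i\gamma_x)$. We have $\gamma_x=0$ for $x\notin\Sigma$, which proves finiteness.

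Suppose $i>0$. The restriction of $\gamma$ to $Y\setminus x_{i-1}$ is
$$(\gamma_x)\in K_{i+1}(Y\setminus x_{i-1}\text{ on }Z)=\bigoplus_{x\in\Sigma}K^{(c,x)}_{i+1}.$$
This class extends to $Y$, so its boundary $\sum_x\partial\gamma_x\in K^c_i$ is zero. The product formula follows.

Suppose $i=0$. Then $\gamma=\sum_x\gamma_x$ maps to zero in $K_1(X\text{ on }W)$. Since $W$ is proper, the map to $K_1(A)$ factors through this group. The product formula follows again. ∎

### Proof of Theorem B

All the data and hypotheses descend to a finitely generated subring of $A$ [EGA, IV, §§8, 9, 11]. It therefore suffices to treat Noetherian rings. Compatibility with base change then makes the definition for general $A$ independent of the chosen model.

*Uniqueness.* A Noetherian ring injects into the product of its Artinian local quotients. Each such quotient has a faithfully flat Artinian local extension with algebraically closed residue field [EGA, $0_{\rm III}$, 10.3.1]. So (a) and (b) determine the symbol.

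*Construction.* Put $H_i=K_{i+1}(X\setminus Z_{i-1}\text{ on }Z_i)$. Localization gives maps $\partial:H_i\to H_{i-1}$. We have $\partial\partial=0$, because $H_{i+1}\to H_i$ factors through $K_{i+1}(X\text{ on }Z_i)$.

Let $e_{C_i}$ be the projector of $H_i$ onto the summand supported on $C_i$. Define
$$(f_0,\dots,f_n)_C=\det R\Gamma\big(e_{C_0}\,\partial\,e_{C_1}\,\partial\cdots e_{C_{n-1}}\,\partial\,\{f_0,\dots,f_n\}\big).$$
Every map in this formula commutes with base change, which proves (a).

*Property (b).* Let $A$ be Artinian local with perfect residue field. For each of the finitely many $x\in Z_i$ of dimension $i$, pullback gives a map $r_x:H_i\to K_{i+1}^{(x)}$. The composite $r_xe_{C_i}$ equals $r_x$ if $x\in C_i$, and is zero otherwise.

Let $y\in Z_{i-1}$ have dimension $i-1$. In $\operatorname{Spec}\mathcal O_{X,y}$, the set $Z_{i-1}$ is the closed point, and $Z_i\setminus Z_{i-1}$ consists of the $i$-dimensional points of $Z_i$ that specialize to $y$. Naturality gives
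$$r_y\,\partial=\sum_x\partial_{x,y}\,r_x,\qquad\text{where }\ \partial_{x,y}:K^{(x)}\to K^{(y,x)}\xrightarrow{\ \partial\ }K^{(y)}.$$

Along a flag $\xi$, the composite of the maps $\partial_{x,y}$ and $R\Gamma$ is $\operatorname{Res}_\xi$, since boundaries commute with inserting earlier points. Iterating the last formula therefore expresses $(f_0,\dots,f_n)_C$ as the product of $\operatorname{Res}_\xi\{f_0,\dots,f_n\}$ over the flags with $x_i\in C_i$. Proposition 5.1 gives (b).

*Reciprocity.* We have $\sum_je_{C_i^{(j)}}=\mathrm{id}$. For $i>0$, the assertion follows from $\partial\partial=0$.

For $i=0$, the scheme $Z_0$ is finite over $A$, so there is a closed $W\subset Z_1$, proper over $A$, containing $C_1\cup Z_0$. The boundary of a class supported on $C_1$ vanishes in $K_1(X\text{ on }W)$. The map $R\Gamma$ factors through this group, which gives the product formula. ∎

## 6. Proof of Theorem D

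Let $\mathcal P=\mathbb Z[a_0,a_1,\dots]$. Let $I_m$ be the ideal generated by the coefficients of $(\sum_ia_iu^i)^m$, and put $J_m=\mathcal P\cap\mathbb QI_m$. Then $\mathcal P/J_m$ is flat over $\mathbb Z$.

Call a monomial $\prod a_i^{e_i}$ *$q$-sparse* if $e_i+e_{i+1}<q$ for all $i$. Levi's theorem on the differential ideal $[y^q]$ says that the $q$-sparse monomials form a basis of $\mathbb Q\otimes\mathcal P/I_q$ [Levi]. To pass to his notation, put $y^{(i)}=i!\,a_i$.

**Lemma 6.1.** *$J_{m^2}\subset I_m$ for every $m\ge1$.*

*Proof.* It suffices to prove this after localizing at each prime number $p$. If $p>m$, put $q=m$. Otherwise put $q=p^s-1$, where $p^{s-1}\le m<p^s$. In both cases $m\le q\le m^2$, and all the binomial coefficients $\binom qr$, $0\le r\le q$, are prime to $p$.

For $0\le r\le q$, the coefficient of $u^{qi+r}$ in $(\sum_ja_ju^j)^q$ is
$$\binom qr a_i^{q-r}a_{i+1}^r+\Big(\text{multiples of monomials with larger }\sum_jj^2e_j\Big).$$
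So, modulo $I_q$ and over $\mathbb Z_{(p)}$, any monomial that is not $q$-sparse can be rewritten in terms of monomials with larger $\sum j^2e_j$. The rewriting preserves $\sum e_j$ and $\sum je_j$, so it terminates.

Hence the $q$-sparse monomials span $\mathbb Z_{(p)}\otimes\mathcal P/I_q$. By Levi's theorem they are linearly independent, so this module is free. Consequently
$$(J_{m^2})_{(p)}\subset(J_q)_{(p)}=(I_q)_{(p)}\subset(I_m)_{(p)}.\qquad∎$$

Let $\mathcal N(B)$ be the nilradical of $B((u))$. The functor $\mathcal N$ is the union of the schemes
$$Y_{j,m}=\{f\in u^{-j}B[[u]]:f^m=0\}\cong\operatorname{Spec}\mathcal P/I_m .$$
Let $Y^\flat_{j,m}\cong\operatorname{Spec}\mathcal P/J_m$ be the schematic closure of the generic fibre of $Y_{j,m}$. These flat schemes form a directed system of closed immersions. Lemma 6.1 gives
$$Y_{j,m}\subset Y^\flat_{j,m^2}\subset Y_{j,m^2},$$
so $\mathcal N=\varinjlim Y^\flat_{j,m}$.

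By [OZ, §§2, 3.1], the ind-scheme $L^2\mathbb G_m$ is the product of four factors: the constant scheme $\underline{\mathbb Z}$, the ind-flat one-variable loop group $L\mathbb G_m$, a union of affine spaces, and $\varinjlim_r\mathcal N^r$. The last factor is the union of the flat schemes $(Y^\flat_{j,m})^r$. All four factors are therefore ind-flat, and so is their product. ∎

## References

[BBE] A. Beilinson, S. Bloch, H. Esnault, *ε-factors for Gauss–Manin determinants*, Mosc. Math. J. 2 (2002).

[BGW] O. Braunling, M. Groechenig, J. Wolfson, *A generalized Contou-Carrère symbol and its reciprocity laws in higher dimensions*, Trans. Amer. Math. Soc. Ser. B 8 (2021); arXiv:1410.3451.

[CC] C. Contou-Carrère, *Jacobienne locale d'une courbe formelle relative*, Rend. Semin. Mat. Univ. Padova 130 (2013), 1–106.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

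[EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique*, Publ. Math. IHÉS, 1960–1967.

[EP] A. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[GO1] S. Gorchinskiy, D. Osipov, *A higher-dimensional Contou-Carrère symbol: local theory*, Sb. Math. 206 (2015); arXiv:1505.03829.

[GO2] S. Gorchinskiy, D. Osipov, *Continuous homomorphisms between algebras of iterated Laurent series over a ring*, Proc. Steklov Inst. Math. 294 (2016), 47–66.

[GO3] S. Gorchinskiy, D. Osipov, *Higher-dimensional Contou-Carrère symbol and continuous automorphisms*, Funct. Anal. Appl. 50 (2016); arXiv:1604.08049.

[GO4] S. Gorchinskiy, D. Osipov, *Iterated Laurent series over rings and the Contou-Carrère symbol*, Russian Math. Surveys 75 (2020).

[Lev] V. Levashev, *Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carrère symbol*, Mat. Sb. 217:4 (2026), 106–136; arXiv:2601.10335.

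[Levi] H. Levi, *On the structure of differential polynomials and on their theory of ideals*, Trans. Amer. Math. Soc. 51 (1942), 532–568.

[Liu] D. Liu, *Kato's residue homomorphisms and reciprocity laws on arithmetic surfaces*, arXiv:1203.6712.

[MY] E. Musicantov, A. Yom Din, *Reciprocity laws and K-theory*, Ann. K-Theory 2 (2017); arXiv:1410.5391.

[OZ] D. Osipov, X. Zhu, *The two-dimensional Contou-Carrère symbol and reciprocity laws*, J. Algebraic Geom. 25 (2016), 703–774.

[TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, Birkhäuser, 1990.

[Y] A. Yekutieli, *An explicit construction of the Grothendieck residue complex*, Astérisque 208 (1992).
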